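\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\PF}{{\mathsf P}_F}
\newcommand{\diver}{\mathop{\rm div}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On densities of finite-dimensional projections for randomly
forced Navier--Stokes equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
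Agrachev, Kuksin, Sarychev, and Shirikyan proved that a non-degenerate
analytic map with finite-dimensional range takes a decomposable measure
to an absolutely continuous one, which varies continuously with the map.
They deduced the same properties for projections of solutions of the 2D
Navier--Stokes equations with a low-dimensional random force. We give
short proofs of both theorems. The first rests on the lower
semicontinuity of an explicit density. In the second, the
controllability theory of the nonlinear equations is replaced by a
linear computation along one discontinuous trajectory.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
\label{s0}
The motion of a viscous incompressible fluid on the torus
$\T^2=\R^2/2\pi\Z^2$ is governed by the equations
\begin{equation} \label{0.1}
\dot u+(u,\nabla)u-\nu\Delta u+\nabla p=h+\eta,\quad \diver u=0,\quad
u(0)=u_0.
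\end{equation}
We take $h$ deterministic and $\eta$ random, both square integrable in
space and time. The noise~$\eta$ may act on a few Fourier modes only,
and its coordinates in some orthonormal basis of the space of
trajectories are independent and have continuous densities. Agrachev,
Kuksin, Sarychev, and Shirikyan~\cite{AKSS} showed that, for $t>0$,
every finite-dimensional projection of~$u(t)$ has an absolutely
continuous law, which is continuous in~$u_0$ for the total variation
norm. Their result has two parts: an abstract theorem on analytic images
of measures \cite[Theorem~2.2]{AKSS} and its application to~\eqref{0.1}
\cite[Theorem~3.5 in Section~3.2]{AKSS}. Our purpose is to give simple
proofs of both, with no additional hypotheses; see Theorems~\ref{t2.1}
and~\ref{t3.1}. Besides textbook analysis, we use only the classical
existence and uniqueness theorem for~\eqref{0.1}.

In~\cite{AKSS}, the abstract theorem is obtained from a zero-one law, a
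description of the support of the measure, degree theory, and a
localisation by partitions of unity. None of these is needed here. That
the zeros of an analytic function are negligible follows from the
countability of simple zeros on a line. This argument is known in finite
dimension (see Mityagin~\cite{Mit} and the proof attributed to Christ
in~\cite[Appendix~B]{Arv}); for related infinite-dimensional results,
see~\cite{BM}. We then slice the measure by finite-dimensional planes,
as in the stratification method~\cite{DLS}, and write down the density
of the image. It is lower semicontinuous in the parameter and has
constant mass, so that Scheff\'e's argument gives continuity
in~$L^1$. Convergence in variation under much less regular maps is
studied in~\cite{Dav,ABP}, and continuous local minorants for image
measures appear in~\cite{Sh07}.

The harder part is the non-degeneracy of the Navier--Stokes flow.
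In~\cite{AKSS}, it is imported from the solid controllability theorem of
Agrachev and Sarychev~\cite{AS05,AS06}. Later approaches to nonlinear
controllability~\cite{Sh06,GHM,Ner} still pass through singular limits
with large or rapidly oscillating controls. But all that is required is
\emph{one} control at which the projected linearised flow is onto. The
closest work in this direction is that of Kuksin, Nersesyan, and
Shirikyan~\cite{KNS}, who control the linearised equation when the force
is ``observable'', for instance when it has suitable jumps on a dense
set of times; see also~\cite[Section~2.3]{Ner}. To detect a jump of the
force, one differentiates an orthogonality relation twice and needs all
the other terms to be continuous in time. This is not available for the
data considered here.

We borrow the idea of dense jumps, but put them in the \emph{primitive}
of the force. The velocity itself then jumps. One differentiation
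suffices, ordinary strong solutions are regular enough, and $h$ never
enters the computation. The resulting force is not an admissible
control, but this is harmless: surjectivity onto a finite-dimensional
space is an open property, so it is inherited by nearby admissible
controls. Treating the primitive as a control is the extension device
of~\cite{AS05,Sh06}, and our jumps do the job done by the roughness of
Brownian paths in the work of Mattingly and Pardoux~\cite{MP}. The
argument is local and does not prove controllability of~\eqref{0.1}. We
do not discuss the variants for time-discrete and white forces, which
are also given in~\cite{AKSS}.

Section~\ref{s1} deals with zeros of analytic functions,
Section~\ref{s2} with the abstract theorem, and Section~\ref{s3} with
the Navier--Stokes equations. For completeness, the Appendix proves two
known facts: the analytic dependence of solutions on the data, and the
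generation of all Fourier modes by the nonlinearity.

\subsection*{Notation}
For probability measures, we write
$\|\lambda-\lambda'\|_{\rm var}=\sup_\Gamma|\lambda(\Gamma)-\lambda'(\Gamma)|$,
where $\Gamma$ runs over Borel sets. The Lebesgue measure on a
finite-dimensional space~$F$ is~$\ell_F$; if $F$ lies in a Hilbert
space, $\PF$ is the orthogonal projection onto it. A map between Banach
spaces is {\it analytic\/} if it is locally the sum of a normally
convergent power series. A point is {\it regular\/} for a map with
values in~$F$ if the derivative at that point is onto~$F$.

\section{Zeros of analytic functions and decomposable measures}
\label{s1}
Throughout Sections~\ref{s1} and~\ref{s2}, $X$ is a separable Hilbert
space and $\mu$ is a Borel probability measure on~$X$ with the following
property.
\begin{itemize}
\item[\bf(P$_0$)]
For some orthonormal basis $\{g_j\}$ of~$X$, the coordinates $(x,g_j)$
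are independent under~$\mu$, and each of them has a continuous density.
\end{itemize}
This is condition~(P) of~\cite{AKSS} without the requirement of a finite
second moment.

\begin{lemma} \label{l1.1}
If $m:X\to\R$ is analytic and $m\not\equiv0$, then $\mu\{m=0\}=0$.
\end{lemma}

\begin{proof}
Let $\p_j$ be the derivative along~$g_j$. For a smooth
function~$\varphi$, the set $\{\varphi=0,\ \p_j\varphi\ne0\}$ meets each
line parallel to~$g_j$ in at most countably many points, since simple
zeros are isolated. By Fubini's theorem, it is $\mu$-null. Let $\NN$ be
the union of these sets over all~$j$ and all
$\varphi=\p_{j_1}\cdots\p_{j_k}m$, $k\ge0$. The union is countable, so
$\mu(\NN)=0$.

If $m(x)=0$ and $x\notin\NN$, then, by induction on~$k$, all the
derivatives $\p_{j_1}\cdots\p_{j_k}m$ vanish at~$x$. As the span of
$\{g_j\}$ is dense, the Taylor series of~$m$ at~$x$ is zero, and
$m\equiv0$. Hence $\{m=0\}\subset\NN$.
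\end{proof}

\section{Analytic images of decomposable measures}
\label{s2}
\subsection{Formulation of the result}
Let $U$ be a metric space and $F$ a vector space of dimension
$d<\infty$. Given $f:U\times X\to F$, we write $\lambda_u$ for the image
of~$\mu$ under~$f(u,\cdot)$.

\begin{theorem} \label{t2.1}
Let $f(u,x)$ be analytic in~$x$, let $f$ and $D_xf$ be continuous on
$U\times X$, and let $f(u,\cdot)$ have a regular point for each
$u\in U$. Then:
\begin{itemize}
\item[\bf(i)] $\lambda_u\ll\ell_F$ for all $u\in U$;
\item[\bf(ii)] the map $u\mapsto\lambda_u$ is continuous for the total
variation norm.
\end{itemize}
\end{theorem}

This contains \cite[Theorem~2.2]{AKSS}. Instead of a regular point, it
is assumed there that $f(u,B_u)$ has non-empty interior for a ball~$B_u$
in a finite-dimensional subspace $X_u\subset X$. Sard's theorem, applied
to the restriction of $f(u,\cdot)$ to~$X_u$, then gives a regular point
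in~$B_u$.

\subsection{Proof of Theorem~\ref{t2.1}}
{\it Step 1}.
Fix $u_0\in U$ and a regular point~$x_0$ of $f(u_0,\cdot)$. The span of
the vectors $D_xf(u_0,x_0)g_j$ is dense in~$F$ and so equals~$F$. After
renumbering, the first~$d$ of them form a basis. Write $x=(y,z)$, where
$y\in\R^d$ consists of the first~$d$ coordinates, and identify $F$
with~$\R^d$. Then $\mu=\rho(y)\,dy\otimes\sigma(dz)$ with
continuous~$\rho$. The function $m=\det D_yf$ is continuous, and
analytic in~$x$. For $u$ in a neighbourhood~$U_0$ of~$u_0$, we have
$m(u,x_0)\ne0$, so that Lemma~\ref{l1.1} gives
\begin{equation} \label{2.1}
m(u,x)\ne0\quad\mbox{for $\mu$-almost every $x$}.
\end{equation}

{\it Step 2}.
For $w\in F$, define two functions with values in $[0,\infty]$:
$$
r(u,z,w)=\sum_{\substack{y\,:\,f(u,y,z)=w\\ m(u,y,z)\ne0}}
\frac{\rho(y)}{|m(u,y,z)|},\qquad
R(u,w)=\int r(u,z,w)\,\sigma(dz).
$$
By the implicit function theorem, any finite set of the roots~$y$ in
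this sum persists under small changes of $(u,z,w)$: the roots move
continuously and remain distinct and non-degenerate. Thus $r$ is lower
semicontinuous, and by Fatou's lemma so is~$R$.

For fixed $(u,z)$, split the set $\{y:m(u,y,z)\ne0\}$ into countably
many Borel pieces, each lying in an open set on which $f(u,\cdot,z)$ is
a diffeomorphism. Changing variables on each piece, summing, and
integrating in~$z$, we obtain
$$
\int_\Gamma R(u,w)\,dw=\mu\{x:f(u,x)\in\Gamma,\ m(u,x)\ne0\}
$$
for every Borel set $\Gamma\subset F$. By~\eqref{2.1}, $R(u,\cdot)$ is a
density of~$\lambda_u$ for $u\in U_0$. This proves~(i).

\smallskip
{\it Step 3}.
Let $u_n\to u_0$. By lower semicontinuity,
$\min\{R(u_n,w),R(u_0,w)\}$ tends to $R(u_0,w)$ for every~$w$. Dominated
convergence now yields~(ii):
$$
\|\lambda_{u_n}-\lambda_{u_0}\|_{\rm var}
=1-\int_F\min\{R(u_n,w),R(u_0,w)\}\,dw\to0.
$$

\section{Application to the Navier--Stokes equations}
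\label{s3}
\subsection{Formulation of the result}
Let $\TT$ be the space of real divergence-free trigonometric polynomials
on~$\T^2$, constants included, and let $L=-\Delta$. We denote by~$V^s$
the completion of~$\TT$ for the scalar product
$(a,b)_s=((1+L)^sa,b)_{L^2}$, with norm $\|\cdot\|_s$, and put $H=V^0$,
$V=V^1$, $(\cdot,\cdot)=(\cdot,\cdot)_0$. With $\Pi$ the Leray
projection, set
$$
B(a)=\Pi\bigl((a,\nabla)a\bigr),\qquad
Q(a,b)=\Pi\bigl((a,\nabla)b+(b,\nabla)a\bigr).
$$
On an interval $J=[0,T]$, problem~\eqref{0.1} becomes
\begin{equation} \label{3.1}
\dot u+\nu Lu+B(u)=h+\eta,\quad u(0)=u_0.
\end{equation}
Weak and strong solutions belong to the spaces
$$
W_k=L^2(J,V^{k+1})\cap H^1(J,V^{k-1})\subset C(J,V^k),\quad k=0,1.
$$
The classical theorem that we use says that, {\it for $k=0,1$,
$u_0\in V^k$, and $h+\eta\in L^2(J,H)$, problem~\eqref{3.1} has exactly
one solution in~$W_k$}; see~\cite{CF,Te}.\footnote{The theorem is often
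stated for fields of zero mean. The general case reduces to that one:
the mean~$c(t)$ of~$u(t)$ is determined by the data, and one passes to
$u(t,x+\int_0^tc)-c(t)$.}

Let $\KK=\{\pm(1,0),\pm(1,1)\}$ and $n^\bot=(-n_2,n_1)$. We denote by
$E\subset\TT$ the six-dimensional space spanned by the constant fields
and by $n^\bot\cos(n\cdot x)$, $n^\bot\sin(n\cdot x)$ with $n\in\KK$.

\begin{theorem} \label{t3.1}
Let $\nu,T>0$, let $h\in L^2(J,H)$, and let $H_0\supset E$ be a closed
subspace of~$H$. Let $\eta$ be a random element of $L^2(J,H_0)$ whose
law satisfies~{\rm(P$_0$)}. Fix $t\in(0,T]$ and a finite-dimensional
subspace $F\subset H$, and let $\lambda_{u_0}$ be the law of $\PF u(t)$,
where $u$ solves~\eqref{3.1}. Then:
\begin{itemize}
\item[\bf(i)] $\lambda_{u_0}\ll\ell_F$ for all $u_0\in H$;
\item[\bf(ii)] the map $u_0\mapsto\lambda_{u_0}$ is continuous on~$H$
for the total variation norm.
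\end{itemize}
\end{theorem}

In \cite[Theorem~3.5]{AKSS}, $H_0$ is assumed to contain the first~$N$
eigenfunctions of~$L$, for some~$N$ independent of~$\nu$. Since $E$ lies
in the span of the first ten, that theorem follows. Its refinement in
terms of saturating sets \cite[Remark~3.2]{AKSS} is covered by
Remark~\ref{r4.4} below.

The main point of the proof is the following deterministic statement.

\begin{proposition} \label{p3.2}
Let $u_0\in V$, let $h\in L^2(J,H)$, and let $F\subset H$ be
finite-dimensional. Then the map $\RR:L^2(J,E)\to F$ taking $\eta$ to
$\PF u(T)$ has a regular point.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t3.1}]
By Proposition~\ref{p4.2} with $k=0$, the map $f(u_0,\eta)=\PF u(t)$ is
analytic on $H\times L^2(J,H_0)$. Fix $u_0\in H$. The solution with
$\eta=0$ lies in $L^2(J,V)$, so its value at some time $s\in(0,t)$
belongs to~$V$. Proposition~\ref{p3.2}, applied on $[s,t]$, shows that
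the restriction of $f(u_0,\cdot)$ to $E$-valued controls supported in
$[s,t]$ has a regular point. That point is regular for $f(u_0,\cdot)$,
and Theorem~\ref{t2.1} applies.
\end{proof}

\subsection{Proof of Proposition~\ref{p3.2}}
{\it Step 1: passing to the primitive}.
Consider the problem
\begin{equation} \label{3.2}
\dot v+\nu L(v+\zeta)+B(v+\zeta)=h,\quad v(0)=u_0.
\end{equation}
By the implicit function theorem (Proposition~\ref{p4.2} with $k=1$), it
has a solution $v\in W_1$ depending analytically on~$\zeta$ in an open
neighbourhood~$\OO$ of zero in $L^4(J,E)$. Define
\begin{align*}
\varPhi&:\OO\times E\to F, &
\varPhi(\zeta,a)&=\PF\bigl(v(T)+a\bigr),\\
I&:L^2(J,E)\to L^4(J,E)\times E, &
I\eta&=\Bigl(\int_0^{\,\cdot}\eta\,dt,\ \int_0^T\eta\,dt\Bigr).
\end{align*}
If $I\eta=(\zeta,a)\in\OO\times E$, then $v+\zeta$ solves~\eqref{3.1}.
Hence $\RR=\varPhi\circ I$ on the open set $I^{-1}(\OO\times E)$. The
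operator~$I$ has dense range, since for each $a\in E$ the smooth
functions with $\zeta(0)=0$ and $\zeta(T)=a$ are dense in $L^4(J,E)$.

It therefore suffices to find a regular point of~$\varPhi$. Indeed, the
regular points of~$\varPhi$ form an open set, which will then contain
some~$I\eta$. The range of $D\RR(\eta)=D\varPhi(I\eta)\,I$ is dense
in~$F$ and so equals~$F$.

\smallskip
{\it Step 2: choice of the point}.
Take a sequence $(t_n,a_n)_{n\ge1}$ that is dense in the product of~$J$
and the unit ball of~$E$, with distinct $t_n\in(0,T)$, and put
$$
\zeta(t)=\e\sum_{n\,:\,t_n\le t}2^{-n}a_n,
$$
where $\e>0$ is so small that $\zeta\in\OO$. The series converges
uniformly, so $\zeta$ has one-sided limits everywhere, and its jump
at~$t_n$ is $\e2^{-n}a_n$. We claim that $(\zeta,0)$ is regular. Let
$q\in F$ be orthogonal to the range of $D\varPhi(\zeta,0)$; we must show
that $q=0$.

Set $A(t)=\nu L+Q(v(t)+\zeta(t),\cdot)$. Since
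$v+\zeta\in L^\infty(J,V)$, the adjoint problem $\dot\theta=A^*\theta$,
$\theta(T)=q$ has a solution $\theta\in W_0$ (Lemma~\ref{l4.1}). It
satisfies
\begin{equation} \label{3.3}
\frac{d}{dt}(\theta,w)=(\theta,\dot w+Aw)\quad\mbox{for all $w\in W_0$}.
\end{equation}
Introduce the vector space
$$
G=\{e\in\TT:(\theta(t),e)=0\mbox{ for all $t\in J$}\}.
$$

{\it Step 3: $E\subset G$}.
Let $e\in E$ and $s\in J$, and put $\xi={\bf1}_{[s,T]}\,e$. The
derivative~$w$ of~$v$ in the direction~$\xi$ solves $\dot w+Aw=-A\xi$,
$w(0)=0$. Applying~\eqref{3.3} first to~$w$ and then to the constant
function~$e$, we get
$$
0=\bigl(q,D\varPhi(\zeta,0)(\xi,e)\bigr)=(q,w(T)+e)
=(q,e)-\int_s^T(\theta,Ae)\,dt=(\theta(s),e).
$$

{\it Step 4: $Q(E,G)\subset G$}.
Let $e\in G$. By~\eqref{3.3} with $w\equiv e$,
$$
\bigl(\theta(t),\nu Le+Q(v(t),e)\bigr)+\bigl(\theta(t),Q(\zeta(t),e)\bigr)=0
\quad\mbox{for almost every $t\in J$}.
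$$
The first term is continuous in~$t$, because $\theta\in C(J,H)$ and
$v\in C(J,V)$. Letting $t$ tend to~$t_n$ from the right and from the
left and subtracting, we find that $(\theta(t_n),Q(a_n,e))=0$ for
all~$n$. By density and linearity, $(\theta(t),Q(a,e))=0$ for all
$t\in J$ and $a\in E$. Thus $Q(a,e)\in G$.

\smallskip
By Lemma~\ref{l4.3}, these two inclusions force $G=\TT$. Since $\TT$ is
dense in~$H$, we conclude that $q=\theta(T)=0$. \qed

\section{Appendix}
\label{s4}
\subsection{Analytic dependence of solutions on the data}
Analyticity of the resolving operator goes back to Kuksin~\cite{Kuk}.
Let $k\in\{0,1\}$. The embedding $H^{1/2}(\T^2)\subset L^4(\T^2)$, the
identity $(a,\nabla)b=\diver(a\otimes b)$, and interpolation give
\begin{equation} \label{4.1}
\|Q(a,b)\|_{k-1}\le C\|a\|_{k+1/2}\|b\|_{k+1/2},\qquad
\|a\|_{k+1/2}^2\le\|a\|_k\|a\|_{k+1}.
\end{equation}
Thus $W_k$ is continuously embedded in $Y_k=L^4(J,V^{k+1/2})$, and $Q$
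is a bounded bilinear map from $Y_k\times Y_k$ to $L^2(J,V^{k-1})$.

\begin{lemma} \label{l4.1}
Let $u\in Y_k$ and $A=\nu L+Q(u,\cdot)$. Then $w\mapsto(w(0),\dot w+Aw)$
is an isomorphism of~$W_k$ onto $V^k\times L^2(J,V^{k-1})$. If
$u\in L^\infty(J,V)$ and $q\in H$, then the problem
$\dot\theta=A^*\theta$, $\theta(T)=q$, where the adjoint refers to the
scalar product of~$H$, has a solution in~$W_0$.
\end{lemma}

\begin{proof}
By~\eqref{4.1}, we have
$|(Q(u,w),w)_k|\le C\|u\|_{k+1/2}\|w\|_k^{1/2}\|w\|_{k+1}^{3/2}$. For
$w\in W_k$ and $g=\dot w+Aw$, Young's inequality therefore gives
$$
\frac{d}{dt}\|w\|_k^2+\nu\|w\|_{k+1}^2
\le C\bigl(1+\|u\|_{k+1/2}^4\bigr)\|w\|_k^2+C\|g\|_{k-1}^2.
$$
Using Gronwall's inequality and then bounding~$\dot w$ from the
equation, we obtain
$\|w\|_{W_k}\le C\bigl(\|w(0)\|_k+\|g\|_{L^2(J,V^{k-1})}\bigr)$. This
estimate holds uniformly when $u$ is replaced by~$su$, $0\le s\le1$. For
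$s=0$ we have the heat equation, so the method of continuity proves the
first assertion. After reversing time, the same proof with $k=0$ gives
the second: $A^*$ has the same quadratic form as~$A$, and the operators
$A^*(t):V\to V^{-1}$ are uniformly bounded when $u\in L^\infty(J,V)$.
\end{proof}

\begin{proposition} \label{p4.2}
Every point with $\zeta=0$ in the space of triples
$$
(u_0,h,\zeta)\in V^k\times L^2(J,H)\times L^4(J,E)
$$
has a neighbourhood on which~\eqref{3.2} has a solution $v\in W_k$
depending analytically on the triple. In particular, the solution
$u\in W_k$ of~\eqref{3.1} is an analytic function of
$(u_0,h+\eta)\in V^k\times L^2(J,H)$.
\end{proposition}

\begin{proof}
Since $L^4(J,E)\subset Y_k$, the map
$$
(v,u_0,h,\zeta)\mapsto
\bigl(v(0)-u_0,\ \dot v+\nu L(v+\zeta)+B(v+\zeta)-h\bigr)
$$
is a continuous quadratic polynomial with values in
$V^k\times L^2(J,V^{k-1})$. For $\zeta=0$ it has a unique zero
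$v\in W_k$, by the classical theorem, and its derivative in~$v$ at that
zero is invertible by Lemma~\ref{l4.1}. The analytic implicit function
theorem completes the proof.
\end{proof}

\subsection{Generation of the Fourier modes}
The next computation is standard; cf.~\cite{AS05,HM}.

\begin{lemma} \label{l4.3}
If a subspace $G\subset\TT$ contains $E$ and $Q(E,G)$, then $G=\TT$.
\end{lemma}

\begin{proof}
For $n\in\Z^2\setminus\{0\}$, put $\psi_n=n^\bot e^{in\cdot x}$, and let
$\Lambda$ be the set of those~$n$ for which $\psi_n$ belongs to the
complexification of~$G$. Then $\Lambda=-\Lambda\supset\KK$. As $E$
contains the constants, we need to show that
$\Lambda=\Z^2\setminus\{0\}$. Writing $m\wedge n=m_1n_2-m_2n_1$, for
$m+n\ne0$ we have
$$
Q(\psi_m,\psi_n)=i(m\wedge n)\,\Pi\bigl((n-m)^\bot e^{i(m+n)\cdot x}\bigr)
=i(m\wedge n)\frac{|n|^2-|m|^2}{|m+n|^2}\,\psi_{m+n}.
$$
Consequently,
\begin{equation} \label{4.2}
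n\in\Lambda,\quad m\in\KK,\quad m\wedge n\ne0,\quad|m|\ne|n|
\quad\Longrightarrow\quad n+m\in\Lambda.
\end{equation}
This rule leads from $(1,1)$ to $(0,1)$ and then to $(1,2)$. In a row
$n_2=r\ge2$, the steps $\pm(1,0)$ are always allowed, and the step
$(1,1)$ leads from $(0,r)$ to the next row. So $\Lambda$ contains all
rows with $r\ge2$. The step $-(1,1)$ now gives the points $(j,1)$ with
$j\ne1$, and after that the points $(j,0)$ with $j\ge1$. The remaining
points follow by symmetry.
\end{proof}

\begin{remark} \label{r4.4}
The choice of~$\KK$ matters only in Lemma~\ref{l4.3}. That lemma, and
hence Theorem~\ref{t3.1}, remains true for every finite symmetric set
$\KK\subset\Z^2\setminus\{0\}$ that generates~$\Z^2$ and contains
vectors of two different lengths. This is the condition of Hairer and
Mattingly~\cite{HM}, and it is clearly necessary for $\KK\cup\{0\}$ to
be saturating in the sense of~\cite{AKSS}.

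To see this, let $M$ be the largest length in~$\KK$. For each $n\ne0$,
choose $m(n)\in\KK$ not parallel to~$n$ with $m(n)\cdot n\ge0$; then
$n+m(n)$ is longer than both $n$ and~$m(n)$. Some vector of length~$M$
in~$\KK$ is not parallel to some shorter one, since otherwise $\KK$
would lie on a line. Their sum or difference is a point of~$\Lambda$ of
length greater than~$M$, and iterating $n\mapsto n+m(n)$ shows that
$\Lambda$ is unbounded. If $n\in\Lambda$ and $|n|>3M$, then
$n+m\in\Lambda$ for \emph{every} $m\in\KK$: when $m$ is parallel to~$n$,
apply~\eqref{4.2} with the successive steps $m(n)$, $m$, $-m(n)$. As
$\KK$ generates~$\Z^2$, the four lattice neighbours of any sufficiently
distant point of~$\Lambda$ are in~$\Lambda$. Hence $\Lambda$ contains
all points outside a large square. Finally, if $l$ were a longest
non-zero vector outside~$\Lambda$, then $l+m(l)\in\Lambda$, and the step
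$-m(l)$ would give $l\in\Lambda$.
\end{remark}

\end{document}
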